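\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\renewcommand{\rho}{\varrho}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Ck}{\mathscr{C}_k}
\newcommand{\HS}{\mathscr{H}^1}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
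\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp operator estimates for the thick Neumann sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\e$ be obtained from a domain $\Omega\subset\R^n$ by inserting a wall of thickness $2\eps$ pierced by many narrow passages. A.~Khrabustovskyi estimated, in operator norm, the difference between the resolvent of the Neumann Laplacian on $\Omega\e$ and that of a Laplacian with $\delta'$-conditions. For critically scaled passages with spacing $\ell$ his bound is at best of order $\ell^{1/2}$. We prove two-sided estimates with a remainder of second order. They replace $\ell^{1/2}$ by $\ell$, for resolvents and for spectra, and we show that the order $\ell$ is optimal. We need no bound on the capacity density of the openings, which settles the regime left open in that work. The wall may meet the boundary of a Lipschitz domain, and the limiting coefficient need only be bounded. For passages of bounded conductance density we also give a necessary and sufficient condition for norm resolvent convergence.
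\end{abstract}

\keywords{homogenization; Neumann sieve; operator estimates; optimal rate; spectrum}
\subjclass{35B27, 35P05, 47A55}
\maketitle
\tableofcontents

\section{Introduction}

A Neumann sieve is a thin insulating wall with many small passages through it. Seen from afar it acts as a membrane, the flux through which is proportional to the jump of the solution. This paper determines the accuracy of that description.

\subsection{State of the art}

Let a hyperplane $\Gamma$ cut a domain $\Omega\subset\R^n$, $n\ge2$, into parts $\Omega^\pm$. Remove the $\eps$-neighbourhood of $\Gamma$, except for a family of passages $T_k$, and let $\A\e$ be the Neumann Laplacian on the remaining set $\Omega\e$. The expected limit of $\A\e$ is the Laplacian $\A$ on $\Omega\setminus\Gamma$ with the Neumann condition on $\partial\Omega$ and the $\delta'$-conditions
\begin{equation}\label{deltaprime}
\partial_{x_n}u^+=\partial_{x_n}u^-=\mu(u^+-u^-)\quad\text{on }\Gamma\cap\Omega .
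\end{equation}
In the model case the passages are cylinders with cross-section $d\D$, placed with period $\ell$, where $d$ and $\ell$ depend on $\eps$. The relevant parameters are the limits $p$, $q$ of
\begin{equation}\label{pq}
p\e=\frac{\ell^{1-n}}{\GG(d)},\qquad q\e=\frac{d^{n-1}\ell^{1-n}}{\eps},\qquad\text{where}\quad
\GG(d)=\begin{cases}d^{2-n},&n\ge3,\\-\ln d,&n=2.\end{cases}
\end{equation}
Del Vecchio \cite{DV} proved strong resolvent convergence when $p<\infty$ or $q<\infty$. Error bounds for smooth limiting solutions in the case $p=\infty$ are given in \cite{Sh}. For general background see \cite{MK}.

The closest work to ours is Khrabustovskyi's paper \cite{Kh}; he treated walls of zero thickness in \cite{Kh23}. For general non-periodic passages, \cite[Theorems 2.3 and 2.7]{Kh} bound four natural norms of the resolvent difference, and the distance between the spectra, by a multiple of
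\begin{equation}\label{old}
\max\{\eps^{1/2},\ \zeta\e,\ \kappa\e,\ \chi\e\}.
\end{equation}
Here $\zeta\e$ measures concentration of $H^1$-functions in the passages, and $\kappa\e$ is a discrepancy between the conductances of the passages and $\mu$. The term $\chi\e$ is of order $\ell^{1/2}$ when $0<p<\infty$. It is assumed in \cite{Kh} that an analogue of $p<\infty$ holds, that $\mu\in C^1\cap W^{1,\infty}$, and that the passages keep a fixed distance from $\partial\Omega$. The case $p=\infty$, $q<\infty$ and the case of passages approaching $\partial\Omega$ are left open there.

Later papers treat non-local limits \cite{EK} and random sieves \cite{Ba}; their convergence results are qualitative. Operator estimates for the different geometry of small obstacles along a curve are in \cite{BCD}.

\subsection{Goals}

We want to find the true size of the error estimated by \eqref{old}, to remove the three restrictions just listed, and to decide whether smallness of $\zeta\e$ and of the discrepancy is necessary for convergence.

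\subsection{Sketch of main results}

Our only structural assumption is that the openings of different passages lie well inside disjoint half-balls. Theorem~\ref{th1} identifies the leading terms of all four norms, with bounds from above and from below. The remainder contains $\eps$, $\zeta\e^2$, $\kappa\e^2$ and the first power of the spacing. Theorem~\ref{th2} is an $L^2\to H^1$ estimate, Theorem~\ref{th3} concerns spectra, and Theorem~\ref{th4} is the convergence criterion.

In the model case, let $\mu\e$ be the conductance of the wall per unit area, and suppose $\mu\e\to\mu<\infty$. Write $\Res\e=(\A\e+\Id)^{-1}$, $\Res=(\A+\Id)^{-1}$, and let $\J$ be the restriction to $\Omega\e$. Then, whether or not $p$ is finite,
\begin{align*}
\|\Res\e-\J\Res\J^*\|+\dist_{\rm H}(\sigma(\Res\e),\sigma(\Res))&\le C(\eps+\ell+|\mu\e-\mu|),\\
\|\Res\e\J-\J\Res\|&\le C(\eps^{1/2}+\ell+|\mu\e-\mu|).
\end{align*}
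For $0<p<\infty$ the method of \cite{Kh} gives $\eps^{1/2}+\ell^{1/2}+|\mu\e-\mu|$ in both lines. None of the three terms in our second line can be improved (Corollary~\ref{cor} and Theorem~\ref{th5}).

The conductances and the corrector are those of \cite{Kh}, and our trial function is a variant of the one constructed there. In place of the abstract scheme used in \cite{Kh} we use a variational identity in which the $H^1$-error appears squared. This is a form of the Aubin--Nitsche duality argument; for its use in homogenization see \cite{Gr,Su,BK}. It requires the energy of the trial function to second order, which we obtain from two estimates. The first bounds the flux out of a passage pointwise by its conductance, regardless of the size of the opening. The second replaces $H^2$-regularity by a boundary layer bound derived from non-tangential maximal functions, a device used in \cite{KLS}.

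\subsection{Structure of the paper}

Section~\ref{s2} contains the setting and the main results. Sections~\ref{s3} and \ref{s4} provide the tools, and Section~\ref{s5} the proofs. In Section~\ref{s6} we evaluate the error terms for concrete sieves. Section~\ref{s7} shows that the order $\ell$ is optimal.

\section{Setting of the problem and main results}\label{s2}

\subsection{The domain $\Omega\e$}

Write $x=(x',x_n)$ and identify $\Gamma=\{x_n=0\}$ with $\R^{n-1}$. For a domain $\Omega\subset\R^n$ put $\Omega^\pm=\Omega\cap\{\pm x_n>0\}$ and $\Gamma_\Omega=\Gamma\cap\Omega$. We assume one of the following:
\begin{itemize}
\item[(a)] $\Gamma\subset\Omega$ and $\dist(\Gamma,\partial\Omega)>0$, as in \cite{Kh};
\item[(b)] $\Omega^+$ and $\Omega^-$ are bounded Lipschitz domains.
\end{itemize}
Set
\[
O_t=\{x\in\Omega:\ 0<|x_n|<t\},\qquad W\e=\{x\in\Omega:\ |x_n|>\eps\}.
\]
Let $\Omega\e$ be an open set with $W\e\subset\Omega\e\subset\Omega$. The wall is $\Sigma\e=\Omega\setminus\Omega\e$. We suppose that $T\e=\Omega\e\setminus W\e$ is a disjoint union of at most countably many relatively open subsets $T_k$ of finite volume. These are the \emph{passages}, and $D_k^\pm=T_k\cap\{x_n=\pm\eps\}$ are their \emph{openings}. They need not be connected or regular. All objects with an index $k$ also depend on $\eps$.

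\subsection{Assumptions on passages}

Fix $\theta\in(0,1)$. We assume that there are points $x_k^\pm\in\{x_n=\pm\eps\}$ and radii $\rho_k>0$ such that the half-balls
\[
B_k^\pm=\{x:\ |x-x_k^\pm|<\rho_k,\ \pm x_n>\eps\}
\]
are pairwise disjoint subsets of $\Omega$, and $|x-x_k^\pm|\le\theta\rho_k$ for all $x\in D_k^\pm$. Let $\rho\e=\sup_k\rho_k$. Throughout, $\eps+\rho\e\le t_0$, where $t_0=t_0(\Omega)\in(0,1]$ is fixed in Section~\ref{s4}.

Let $\zeta\e$ be the best constant in the non-concentration inequality (cf.\ \cite{AP,Kh})
\begin{equation}\label{zeta}
\|u\|_{L^2(T\e)}\le\zeta\e\|u\|_{H^1(\Omega\e)},\qquad u\in H^1(\Omega\e).
\end{equation}

\subsection{The conductances}

Let $S_k^\pm$ be the spherical part of $\partial B_k^\pm$, and let $G_k$ be the open set $B_k^+\cup T_k\cup B_k^-$. Put
\[
\Ck=\inf\{\|\nabla U\|^2_{L^2(G_k)}:\ U\in H^1(G_k),\ U|_{S_k^+}=1,\ U|_{S_k^-}=0\},\qquad
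\beta\e=\sup_k\Ck\rho_k^{2-n}.
\]
A cut-off function shows that $\beta\e\le C(n,\theta)$. By truncation and weak compactness there is a minimizer $U_k$ with $0\le U_k\le1$; we fix one. An important special case is that of bounded conductance density (cf.\ \cite{EK}):
\begin{equation}\label{density}
\Ck\le M\rho_k^{n-1}\quad\text{for all $k$ and $\eps$}.
\end{equation}
Then $\beta\e\le M\rho\e$. The hypotheses of \cite{Kh} imply \eqref{density}, see \cite[Lemma 7.1]{Kh}. We do not assume it in Theorems~\ref{th1}--\ref{th3}.

Let $\HS=H^1(\Omega\setminus\Gamma)$, with norm $\|\cdot\|_1$. Unmarked norms and scalar products of functions refer to $L^2(\Omega)$. For $h\in\HS$ let $h^\pm$ be its two traces on $\Gamma_\Omega$, and let $h_k^\pm$ be its mean over $B_k^\pm$. Put
\[
[h]=h^+-h^-,\qquad [h]_k=h_k^+-h_k^-,\qquad \bb\e[g,h]=\sum_k\Ck[g]_k\overline{[h]_k}.
\]
The corrector of \cite{Kh} is
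\[
\K h=\begin{cases}[h]_k(U_k-1)&\text{in }B_k^+,\\ [h]_kU_k&\text{in }B_k^-,\\ h_k^-+[h]_kU_k&\text{in }T_k,\\ 0&\text{elsewhere in }\Omega\e.\end{cases}
\]

\subsection{The operators $\A\e$ and $\A$}

The operator $\A\e$ in $L^2(\Omega\e)$ is generated by the form $(\nabla u,\nabla v)_{L^2(\Omega\e)}$ on $H^1(\Omega\e)$. The operator $\A$ in $L^2(\Omega)$ is generated by the form $(\nabla g,\nabla h)_{L^2(\Omega\setminus\Gamma)}+\bb[g,h]$ on $\HS$, where
\[
\bb[g,h]=\big(\mathscr B(g^+,g^-),(h^+,h^-)\big)_{L^2(\Gamma_\Omega)^2}
\]
and $\mathscr B$ is a bounded non-negative operator in $L^2(\Gamma_\Omega)^2$. Conditions \eqref{deltaprime} correspond to
\begin{equation}\label{local}
\bb[g,h]=(\mu[g],[h])_{L^2(\Gamma_\Omega)},\qquad 0\le\mu\in L^\infty(\Gamma_\Omega),
\end{equation}
but non-local couplings are allowed too. We write $\bb[h]=\bb[h,h]$ and $\bb\e[h]=\bb\e[h,h]$.

As before, $\Res\e=(\A\e+\Id)^{-1}$ and $\Res=(\A+\Id)^{-1}$. For $g=\Res f$ one has
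\begin{equation}\label{apriori}
\|g\|_1^2+\bb[g]=(f,g)\le\|f\|^2 .
\end{equation}
We use two discrepancies:
\[
\kappa\e=\sup_{\|f\|=\|h\|_1=1}|(\bb\e-\bb)[\Res f,h]|,\qquad
\wh\kappa\e=\sup_{\|f\|=1}|(\bb\e-\bb)[\Res f,\Res f]|.
\]
A supremum is infinite if one of the series in it fails to converge absolutely. Clearly $\wh\kappa\e\le\kappa\e$. In \cite{Kh} the discrepancy is tested on all pairs in $H^2\times H^1$ near $\Gamma$. Under the hypotheses of that paper $\Res$ maps boundedly into $H^2$ near $\Gamma$, so our $\kappa\e$ is at most a constant times the one in \eqref{old}.

\subsection{Main results}

In Theorems~\ref{th1}--\ref{th3} we assume that
\begin{equation}\label{standing}
\zeta\e\le\tfrac12,\qquad\kappa\e\le K,\qquad\|\mathscr B\|\le K
\end{equation}
for some $K$. The constants in these theorems depend only on $\Omega$, $\theta$ and $K$. In particular, $\mathscr B$ may depend on $\eps$. Put
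\begin{gather*}
\delta\e^0=\eps+\rho\e+\beta\e+\zeta\e^2,\qquad \delta\e=\delta\e^0+\kappa\e^2,\\
\tau\e=\sup_{\|f\|=1}\|\K\Res f-\Res f\|_{L^2(T\e)},\qquad
\omega\e=\sup_{\|f\|=1}\|\Res f\|_{L^2(\Sigma\e)} .
\end{gather*}
Let $\J:L^2(\Omega)\to L^2(\Omega\e)$ be the restriction, so that $\J^*$ is the extension by zero. Let $P$ be multiplication by the indicator of $W\e$. The four norms estimated in \cite[Theorem 2.3]{Kh} are
\[
E\e=\|\Res\e-\J\Res\J^*\|
\]
and $\|\Res\e\J-\J\Res\|$, $\|\J^*\Res\e-\Res\J^*\|$, $\|\J^*\Res\e\J-\Res\|$. We write $E\e'$ for any of the last three.

\begin{theorem}\label{th1}
The resolvents satisfy
\begin{gather}
\max\{\wh\kappa\e,\tau\e\}-C\delta\e\le E\e\le\wh\kappa\e+2\tau\e+C\delta\e,\label{main1}\\
\max\{E\e,\ \omega\e-C\eps\}\le E\e'\le E\e+2\omega\e .\label{main2}
\end{gather}
Here $\tau\e\le C(\zeta\e+\eps^{1/2})$ and $\omega\e\le C\eps^{1/2}$. Outside the layer $|x_n|\le\eps$ these two terms disappear:
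\begin{equation}\label{main3}
\big|\,\|P(\J^*\Res\e\J-\Res)P\|-\wh\kappa\e\big|\le C\delta\e .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
For $f\in L^2(\Omega)$, $g=\Res f$ and $u\e=\Res\e\J f$,
\[
\|u\e-g-\K g\|_{H^1(W\e)}+\|u\e-\K g\|_{H^1(\operatorname{int}T\e)}\le C\delta\e^{1/2}\|f\|.
\]
\end{theorem}

The spectra are not affected by $\tau\e$ and $\omega\e$ either. Below $\dist_{\rm H}$ is the Hausdorff distance.

\begin{theorem}\label{th3}
The spectra satisfy
\[
\dist_{\rm H}(\sigma(\Res\e),\sigma(\Res))\le\wh\kappa\e+C\delta\e .
\]
If $\A\e$ and $\A$ have discrete spectra, the same bound holds for $|(\lambda_j(\A\e)+1)^{-1}-(\lambda_j(\A)+1)^{-1}|$ for every $j$. Eigenvalues are numbered increasingly, with multiplicity.
\end{theorem}

\begin{theorem}\label{th4}
Let $\mathscr B$ be fixed, let $\rho\e\to0$, and assume \eqref{density} instead of \eqref{standing}. Then, as $\eps\to0$,
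\[
E\e\to0\quad\Longleftrightarrow\quad E\e'\to0\quad\Longleftrightarrow\quad\zeta\e\to0\ \text{ and }\ \kappa\e\to0 .
\]
\end{theorem}

A criterion of a similar kind, for perturbations of lower-order coefficients in a fixed domain, is due to Borisov \cite{Bo}. Remark~\ref{rem:chi} shows that under the hypotheses of \cite{Kh} our method never gives a worse order than \eqref{old}, even for very small openings.

\section{Abstract tools}\label{s3}

The following lemma lets us ignore off-diagonal blocks when comparing spectra.

\begin{lemma}\label{l:abs}
Let $S_1,S_2$ be bounded non-negative operators in a Hilbert space, with $0\in\sigma(S_1)\cap\sigma(S_2)$. Let $P$ be an orthogonal projection and $Q=\Id-P$. Then
\[
\dist_{\rm H}(\sigma(S_1),\sigma(S_2))\le\|P(S_1-S_2)P\|+\|QS_1Q\|+\|QS_2Q\|.
\]
If $S_1,S_2$ are compact, the difference of their $j$-th largest eigenvalues obeys the same bound.
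\end{lemma}

\begin{proof}
For bounded $Y$, the operators $YY^*$ and $Y^*Y$ have the same non-zero spectrum, with multiplicities. This applies to the pair $PS_iP$, $S_i^{1/2}PS_i^{1/2}$. It also gives
\[
\|S_i-S_i^{1/2}PS_i^{1/2}\|=\|S_i^{1/2}QS_i^{1/2}\|=\|QS_iQ\|.
\]
The set $\sigma(S)\cup\{0\}$ and the min-max values of a bounded self-adjoint operator $S$ are $1$-Lipschitz in $S$. Now pass along the chain $S_1$, $S_1^{1/2}PS_1^{1/2}$, $PS_1P$, $PS_2P$, $S_2^{1/2}PS_2^{1/2}$, $S_2$.
\end{proof}

\section{Auxiliary estimates}\label{s4}

We first localize near $\Gamma$. We do so for $\Omega^+$; the construction for $\Omega^-$ is the same. In case (a), cover $\Gamma$ by a lattice of overlapping congruent cubes $V_i\subset\Omega$ centred on $\Gamma$. In case (b), cover $\overline{\Omega^+}\cap\Gamma$ by finitely many coordinate cylinders $V_i$, centred at points of this set, in which $\Omega^+$ is the region above a Lipschitz graph. We choose them so that $F_i=\Omega^+\cap V_i$ is a Lipschitz domain with connected boundary. If $t_0$ is small, there are $\psi_i\in C_c^\infty(V_i)$ with $\sum_i\psi_i=1$ on $\Omega^+\cap O_{2t_0}$. In case (a) we take translates of one function.

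\begin{lemma}\label{l:ext}
For $h\in\HS$ let $h^*(x')=\operatorname{ess\,sup}\{|h(x',s)|:(x',s)\in O_{t_0}\}$, with $\sup\emptyset=0$. Then
\begin{gather}
\|h^*\|^2_{L^2(\Gamma)}+\|h^\pm\|^2_{L^2(\Gamma_\Omega)}+\sum_k\rho_k^{n-1}|h_k^\pm|^2\le C\|h\|\,\|h\|_1,\label{trace}\\
\|h\|^2_{L^2(O_t)}\le Ct\|h\|_1^2,\qquad 0<t\le t_0.\label{layer}
\end{gather}
For each $u\in H^1(\Omega\e)$ there is $\wt u\in\HS$ with $\wt u=u$ in $W\e$ and $\|\wt u\|_1\le C\|u\|_{H^1(W\e)}$.
\end{lemma}

\begin{proof}
Cutting off by $\psi_i$ and reflecting gives $\wh h\in H^1(\R^n)$ equal to $h$ on $\Omega^+\cap O_{t_0}$, with $\|\wh h\|_{L^2}\le C\|h\|$ and $\|\wh h\|_{H^1}\le C\|h\|_1$. For almost every $x'$,
\[
\sup_s|\wh h(x',s)|^2\le2\int_\R|\wh h|\,|\partial_{x_n}\wh h|\,ds .
\]
Together with the same argument for $\Omega^-$, this bounds $h^*$. The bound for $h^\pm$ and \eqref{layer} follow. Further, $\rho_k^{n-1}|h_k^+|^2\le C\rho_k^{-1}\|h\|^2_{L^2(B_k^+)}$, which is at most $C\int(h^*)^2dx'$ over the projection of $B_k^+$ to $\Gamma$. These projections are disjoint, and likewise for $B_k^-$. This proves \eqref{trace}.

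In case (a) we obtain $\wt u$ by reflection in the planes $x_n=\pm\eps$. In case (b), let $e^{(i)}$ be the direction of the axis of $V_i$. A truncated open cone with this axis and with vertex on $\Gamma$ lies in $\Omega^+$. Hence $e^{(i)}$ has positive $n$-th component. So, in the coordinates of $V_i$, the half-space $\{x_n>\eps\}$ is the region above an affine graph whose slope does not depend on $\eps$. Thus $W\e\cap F_i$ is the part of $V_i$ above the maximum of two graphs, and its Lipschitz constant is bounded uniformly in $\eps$. Reflect $\psi_iu$ in this graph, multiply by a function in $C_c^\infty(V_i)$ equal to $1$ on the support of $\psi_i$, and sum over $i$. The sum equals $u$ in $W\e\cap\Omega^+\cap O_{2t_0}$ and defines $\wt u$ in $\Omega^+\setminus W\e$.
\end{proof}

We shall use the following theorem \cite{JK,Ve}. Let $F\subset\R^n$ be a bounded Lipschitz domain with connected boundary, and let $y\in H^1(F)$ be harmonic with $\partial_\nu y\in L^2(\partial F)$. Then the non-tangential maximal function of $\nabla y$ has $L^2(\partial F)$-norm at most $C(F)\|\partial_\nu y\|_{L^2(\partial F)}$.

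\begin{lemma}\label{l:reg}
Let $\|\mathscr B\|\le K$ and $g=\Res f$. For $0<t\le t_0$,
\begin{equation}\label{reg}
\|g\|^2_{H^1(O_t)}\le Ct\|f\|^2,\qquad\|g^\pm\|_{H^1(\Gamma_\Omega)}\le C\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be as above, and let $y\in H^1(F)$ have $\Delta y\in L^2(F)$ and $\partial_\nu y\in L^2(\partial F)$. Then
\begin{equation}\label{JK}
\int_{\{x\in F:\ \dist(x,\partial F)<t\}}|\nabla y|^2dx\le Ct\big(\|\Delta y\|^2_{L^2(F)}+\|\partial_\nu y\|^2_{L^2(\partial F)}\big).
\end{equation}
For harmonic $y$ this follows from the quoted theorem by integrating along segments transversal to $\partial F$. In general, subtract the Newtonian potential $y_1$ of $\mathbf 1_F\Delta y$. It satisfies $\|y_1\|_{H^2(F)}\le C\|\Delta y\|_{L^2(F)}$. The trace inequality for $\nabla y_1$ then bounds both $\partial_\nu y_1$ and the contribution of $y_1$ to the left side.

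The function $g$ solves $-\Delta g+g=f$ in $\Omega^+$. Its Neumann datum $\varphi$ is, up to sign, the first component of $\mathscr B(g^+,g^-)$ on $\Gamma_\Omega$, and it vanishes on the rest of $\partial\Omega^+$. By \eqref{apriori} and \eqref{trace}, $\|\varphi\|_{L^2}\le C\|f\|$. For $y=\psi_ig$ we get
\[
\|\Delta y\|_{L^2(F_i)}+\|\partial_\nu y\|_{L^2(\partial F_i)}\le C\big(\|f\|_{L^2(F_i)}+\|g\|_{H^1(F_i)}+\|\varphi\|_{L^2(\Gamma_\Omega\cap V_i)}\big).
\]
Points of $F_i\cap O_t$ lie within distance $t$ of $\partial F_i$. Apply \eqref{JK}, sum over $i$, do the same in $\Omega^-$, and add \eqref{layer}. This gives the first estimate.

By that estimate, the averages $t^{-1}\int_0^tg(\cdot,\pm s)\,ds$ have $H^1$-norm at most $C\|f\|$ on any relatively compact open subset of $\Gamma_\Omega$, once $t$ is small. They converge there to $g^\pm$ in $L^2$, and the second estimate follows.
\end{proof}

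The next lemma is what allows us to dispense with the condition $p<\infty$.

\begin{lemma}\label{l:flux}
There are functions $j_k^\pm$ on $S_k^\pm$ with $0\le j_k^\pm\le C\Ck\rho_k^{1-n}$ and $\int_{S_k^\pm}j_k^\pm\,ds=\Ck$ such that
\begin{equation}\label{green}
(\nabla U_k,\nabla u)_{L^2(G_k)}=\int_{S_k^+}j_k^+\overline u\,ds-\int_{S_k^-}j_k^-\overline u\,ds,\qquad u\in H^1(G_k).
\end{equation}
Moreover, for $u\in H^1(B_k^\pm)$ with mean $u_k^\pm$,
\begin{equation}\label{flux}
\Big|\int_{S_k^\pm}j_k^\pm\,(u-u_k^\pm)\,ds\Big|\le C(\beta\e\Ck)^{1/2}\|\nabla u\|_{L^2(B_k^\pm)} .
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $\rho_k=1$, and put $r=|x-x_k^\pm|$ in $B_k^\pm$. By minimality, $(\nabla U_k,\nabla u)_{L^2(G_k)}=0$ whenever $u$ vanishes on $S_k^+\cup S_k^-$. Let $\Phi^+$ and $\Phi^-$ be the even reflections of $(1-U_k)|_{B_k^+}$ and $U_k|_{B_k^-}$ in the flat faces. They are non-negative, harmonic in the shell $\theta<r<1$, and zero for $r=1$. Hence they are smooth up to $r=1$, and $j_k^\pm=-\partial_r\Phi^\pm|_{r=1}$ is non-negative.

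Split $u$ by a radial cut-off into a part vanishing near $S_k^\pm$ and a part supported in the half-shells. Green's formula for the second part gives \eqref{green}. Taking $u=U_k$ and then $u=1$ shows that both $j_k^\pm$ have integral $\Ck$.

The mean $m(r)$ of $\Phi^\pm$ over the sphere of radius $r$ satisfies
\[
(r^{n-1}m')'=0,\qquad m(1)=0,\qquad m'(1)=-\Ck/|S_k^\pm| .
\]
So $m\le C\Ck$ on $(\theta,1)$. Since $\Phi^\pm\ge0$, its $L^1$-norm in the shell is at most $C\Ck$. By the mean value property, $\Phi^\pm\le C\Ck$ for $r=(1+\theta)/2$. The maximum principle now gives $\Phi^\pm\le C\Ck\int_r^1s^{1-n}ds$ for $(1+\theta)/2\le r\le1$. Therefore $j_k^\pm\le C\Ck$, which is the claimed bound after scaling back.

In the original scale, the trace and Poincar\'e inequalities give
\[
\|u-u_k^\pm\|_{L^1(S_k^\pm)}\le C\rho_k^{n/2}\|\nabla u\|_{L^2(B_k^\pm)} .
\]
As $\Ck\rho_k^{1-n/2}\le(\beta\e\Ck)^{1/2}$, we obtain \eqref{flux}.
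\end{proof}

If there are infinitely many passages, we need \eqref{zeta} for functions not yet known to be square integrable.

\begin{lemma}\label{l:nc}
If $\zeta\e\le1/2$, then every $v\in H^1_{\rm loc}(\Omega\e)$ satisfies
\[
\|v\|^2_{L^2(T\e)}\le12\zeta\e^2\big(\|v\|^2_{L^2(W\e)}+\|\nabla v\|^2_{L^2(\Omega\e)}\big).
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. For $0<\alpha\le1$ the function $u=e^{-\alpha|x|}\min\{|v|,1/\alpha\}$ lies in $H^1(\Omega\e)$. By \eqref{zeta},
\[
\|u\|^2_{L^2(T\e)}\le\zeta\e^2\big(3\|u\|^2_{L^2(T\e)}+3\|v\|^2_{L^2(W\e)}+2\|\nabla v\|^2_{L^2(\Omega\e)}\big).
\]
Absorb the first term on the right and let $\alpha\to0$.
\end{proof}

\section{Proof of the main results}\label{s5}

\subsection{Preliminaries}\label{ss:prel}

In this subsection the first two conditions in \eqref{standing} are not used. Let $P_T$ and $P_\Sigma$ be multiplication by the indicators of $T\e$ and $\Sigma\e$. Put
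\[
Q=P_T+P_\Sigma=\Id-P,\qquad X=\J^*\Res\e\J-\Res .
\]
Then $E\e=\|\J X\J^*\|$, and $E\e'$ is one of $\|\J X\|$, $\|X\J^*\|$, $\|X\|$.

The operator $\Res\e^{1/2}$ maps $L^2(\Omega\e)$ isometrically onto $H^1(\Omega\e)$, and $\Res^{1/2}$ is a contraction from $L^2(\Omega)$ to $\HS$. Hence \eqref{zeta} and \eqref{layer} give
\begin{equation}\label{blocks}
\|Q\J^*\Res\e\J Q\|=\|P_T\J^*\Res\e\J P_T\|=\zeta\e^2,\qquad\|Q\Res Q\|\le C\eps,\qquad\omega\e\le C\eps^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{zetalow}
E\e\ge\|P_TXP_T\|\ge\zeta\e^2-C\eps .
\end{equation}
Since $X$ is self-adjoint and $P_\Sigma X=-P_\Sigma\Res$, we have $E\e\le E\e'\le E\e+2\omega\e$. Also $E\e'\ge\|P_\Sigma\Res P\|\ge\omega\e-C\eps$. This proves \eqref{main2}.

\subsection{The trial function}

From now on \eqref{standing} is assumed. Let $\phi_k^\pm:B_k^\pm\to[0,1]$ be radial cut-offs that equal $1$ for $|x-x_k^\pm|\le(1+\theta)\rho_k/2$, vanish on $S_k^\pm$, and satisfy $|\nabla\phi_k^\pm|\le C/\rho_k$.

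Let $h\in\HS$ be such that $\|h\|_*=\|h\|_1+\bb\e[h]^{1/2}$ is finite. Put $w=(h_k^\pm-h)\phi_k^\pm$ in $B_k^\pm$ and $w=0$ in the rest of $W\e$. The \emph{trial function of $h$} is
\[
v=h+w+\K h\quad\text{in }W\e,\qquad v=\K h\quad\text{in }T\e .
\]
The Poincar\'e and Friedrichs inequalities in the half-balls show that $w,\K h\in H^1(W\e)$ and
\begin{equation}\label{w}
\|\nabla w\|_{L^2(W\e)}\le C\|\nabla h\|_{L^2(O_{\eps+\rho\e})},\qquad
\|w\|_{L^2(W\e)}+\|\K h\|_{L^2(W\e)}\le C\rho\e\|h\|_* .
\end{equation}
In $G_k$ we have
\[
v=y_k+h_k^-+[h]_kU_k,\qquad y_k=\begin{cases}(1-\phi_k^\pm)(h-h_k^\pm)&\text{in }B_k^\pm,\\0&\text{in }T_k.\end{cases}
\]
Since $y_k$ vanishes near the openings, $v\in H^1(G_k)$. The open sets $W\e$ and $G_k$ cover $\Omega\e$. Thus $v\in H^1_{\rm loc}(\Omega\e)$ and
\begin{equation}\label{gradv}
\nabla v=\mathbf 1_{W\e}\nabla(h+w)+\sum_k[h]_k\mathbf 1_{G_k}\nabla U_k .
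\end{equation}
Together with \eqref{w} and Lemma~\ref{l:nc}, this gives
\begin{equation}\label{v}
\|v\|_{L^2(T\e)}\le C\zeta\e\|h\|_*,\qquad\|v\|_{H^1(\Omega\e)}\le C\|h\|_* .
\end{equation}

In what follows $\|f\|=1$, $g=\Res f$ and $u\e=\Res\e\J f$. By \eqref{apriori}, $\bb\e[g]\le\bb[g]+\kappa\e\le C$, so $\|g\|_*\le C$. The symbols $v$, $w$, $y_k$ now refer to $h=g$, and we put $z=v-u\e$.

\subsection{The residual}

\begin{lemma}\label{l:res}
For $u\in H^1(\Omega\e)$ and $\wt u$ as in Lemma~\ref{l:ext},
\begin{equation}\label{res}
\big|(z,u)_{H^1(\Omega\e)}-(\bb\e-\bb)[g,\wt u]\big|\le C(\delta\e^0)^{1/2}\|u\|_{H^1(\Omega\e)} .
\end{equation}
Consequently, $\|z\|^2_{H^1(\Omega\e)}\le C\delta\e$.
\end{lemma}

\begin{proof}
Testing the equation for $g$ with $\wt u$ gives
\[
(g,u)_{H^1(W\e)}-(f,u)_{L^2(W\e)}=-\bb[g,\wt u]-(g,\wt u)_{H^1(O\e)}+(f,\wt u)_{L^2(O\e)} .
\]
Also $(u\e,u)_{H^1(\Omega\e)}=(f,u)_{L^2(\Omega\e)}$. By \eqref{gradv}, the difference on the left of \eqref{res} is therefore $I_1+I_2+I_3+I_4$, where
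\begin{align*}
I_1&=\sum_k[g]_k\Big((\nabla U_k,\nabla u)_{L^2(G_k)}-\Ck\overline{[\wt u]_k}\Big),\\
I_2&=(w,u)_{H^1(W\e)}+(\K g,u)_{L^2(W\e)},\\
I_3&=(v-f,u)_{L^2(T\e)},\\
I_4&=(f,\wt u)_{L^2(O\e)}-(g,\wt u)_{H^1(O\e)} .
\end{align*}
Let $\|u\|_{H^1(\Omega\e)}=1$. Lemma~\ref{l:flux} and the Cauchy--Schwarz inequality give $|I_1|\le C\beta\e^{1/2}\bb\e[g]^{1/2}$. By \eqref{w} and \eqref{reg}, $|I_2|\le C(\eps+\rho\e)^{1/2}$. By \eqref{v} and \eqref{zeta}, $|I_3|\le C\zeta\e$. By \eqref{layer} and \eqref{reg}, $|I_4|\le C\eps^{1/2}$. This proves \eqref{res}. For the last assertion take $u=z$.
\end{proof}

\subsection{The energy to second order}

\begin{lemma}\label{l:energy}
The trial function of $g$ satisfies $\|v\|^2_{H^1(\Omega\e)}=\|g\|_1^2+\bb\e[g]+\OO(\delta\e^0)$.
\end{lemma}

\begin{proof}
Put $t=\eps+\rho\e$. In $B_k^\pm$ we have $\nabla(g+w)=\nabla y_k$, so \eqref{gradv} gives
\[
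\|\nabla v\|^2_{L^2(\Omega\e)}=\|\nabla(g+w)\|^2_{L^2(W\e)}+\bb\e[g]+2\operatorname{Re}\sum_k[g]_k(\nabla U_k,\nabla y_k)_{L^2(G_k)} .
\]
The function $w$ vanishes outside $O_t$. By \eqref{w} and \eqref{reg}, the first term on the right differs from $\|\nabla g\|^2_{L^2(\Omega\setminus\Gamma)}$ by at most $C\|\nabla g\|^2_{L^2(O_t)}\le Ct$.

On $S_k^\pm$ we have $y_k=g-g_k^\pm$. By \eqref{green}, \eqref{flux} and \eqref{reg}, the last term is bounded in modulus by
\begin{equation}\label{cross}
C\beta\e^{1/2}\,\bb\e[g]^{1/2}\|\nabla g\|_{L^2(O_t)}\le C(\beta\e t)^{1/2}\le C\delta\e^0 .
\end{equation}
Finally, \eqref{w}, \eqref{v} and \eqref{layer} give $\|v\|^2_{L^2(\Omega\e)}=\|g\|^2+\OO(\rho\e+\zeta\e^2+\eps)$.
\end{proof}

Define bounded operators $\mathscr D=\mathscr D^*$ and $\mathscr N$ in $L^2(\Omega)$ by
\[
(\mathscr Df_1,f_2)=(\bb\e-\bb)[\Res f_1,\Res f_2],\qquad
\mathscr Nf=\mathbf 1_{T\e}\K\Res f-Q\Res f .
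\]
Then $\|\mathscr D\|=\wh\kappa\e$, $P\mathscr N=0$ and $\|\J\mathscr N\|=\|P_T\mathscr N\|=\tau\e$.

\begin{proposition}\label{p:exp}
The resolvent difference has the expansion
\begin{equation}\label{exp}
\|X+\mathscr D-\mathscr N-\mathscr N^*\|\le C\delta\e .
\end{equation}
Moreover, $\|Q\mathscr D\|+\|\mathscr NQ\|\le C\delta\e$.
\end{proposition}

\begin{proof}
Expanding $\|v-u\e\|^2_{H^1(\Omega\e)}$ and using the equation for $u\e$, we obtain
\[
(f,u\e)_{L^2(\Omega\e)}=2\operatorname{Re}(f,v)_{L^2(\Omega\e)}-\|v\|^2_{H^1(\Omega\e)}+\|z\|^2_{H^1(\Omega\e)} .
\]
By \eqref{w}, $(f,v)_{L^2(\Omega\e)}=(f,g)+(f,\mathscr Nf)+\OO(\rho\e)$. By Lemma~\ref{l:energy} and \eqref{apriori},
\[
\|v\|^2_{H^1(\Omega\e)}=(f,g)+(f,\mathscr Df)+\OO(\delta\e^0).
\]
Together with Lemma~\ref{l:res}, this gives
\[
(f,Xf)=2\operatorname{Re}(f,\mathscr Nf)-(f,\mathscr Df)+\OO(\delta\e)
\]
for every unit vector $f$. The operator in \eqref{exp} is self-adjoint, so \eqref{exp} follows.

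Now let $f=Qf$, $\|f\|=1$. By \eqref{apriori} and \eqref{blocks}, $\|g\|_1^2+\bb[g]\le C\eps$. Hence $|(\mathscr Df_1,f)|\le C\kappa\e\eps^{1/2}\|f_1\|$ for all $f_1$, which bounds $Q\mathscr D$. Also $\bb\e[g]\le\bb[g]+\kappa\e\|g\|_1\le C\delta\e$, so $\|g\|_*\le C\delta\e^{1/2}$. By \eqref{v} and \eqref{layer},
\[
\|\mathscr Nf\|\le C(\zeta\e+\eps^{1/2})\|g\|_*\le C\delta\e .\qedhere
\]
\end{proof}

\subsection{End of the proofs}

\subsubsection{Proof of Theorem~\ref{th1}}
The upper bound in \eqref{main1} follows from \eqref{exp}. Since $P\mathscr N=0$ and $\mathscr N^*P=0$, Proposition~\ref{p:exp} also gives
\[
\|PXP+\mathscr D\|\le C\delta\e,\qquad\|P_TXP-P_T\mathscr N\|\le C\delta\e .
\]
The first inequality implies \eqref{main3}. Both $\|PXP\|$ and $\|P_TXP\|$ are at most $E\e$, so the lower bound in \eqref{main1} follows. The bound for $\tau\e$ comes from \eqref{v} and \eqref{layer}. The remaining statements were proved in Subsection~\ref{ss:prel}.\qed

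\subsubsection{Proof of Theorem~\ref{th2}}
We have $u\e-g-\K g=w-z$ in $W\e$ and $u\e-\K g=-z$ in $T\e$. Apply Lemma~\ref{l:res}, \eqref{w} and \eqref{reg}.\qed

\subsubsection{Proof of Theorem~\ref{th3}}
The operators $\J^*\Res\e\J$ and $\Res\e$ have the same non-zero spectrum, with multiplicities. Zero belongs to their spectra and to $\sigma(\Res)$, since $\A\e$ and $\A$ are unbounded. Apply Lemma~\ref{l:abs} to $\J^*\Res\e\J$ and $\Res$, and use \eqref{main3} and \eqref{blocks}.\qed

\subsubsection{Proof of Theorem~\ref{th4}}
The first equivalence follows from Subsection~\ref{ss:prel}. By \eqref{density} and \eqref{trace}, $\bb\e[h]+\bb[h]\le C\|h\|\|h\|_1$ for $h\in\HS$. Hence $\|h\|_*\le C\|h\|_1$ and
\begin{equation}\label{interp}
|(\bb\e-\bb)[g,h]|\le C\|h\|^{1/2}\|h\|_1^{1/2}\qquad(g=\Res f,\ \|f\|=1).
\end{equation}
In particular $\kappa\e\le C$, so \eqref{standing} holds as soon as $\zeta\e\le1/2$. If $\zeta\e\to0$ and $\kappa\e\to0$, then $E\e\to0$ by Theorem~\ref{th1}.

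Conversely, let $E\e\to0$. Then $\|X\|\to0$, and $\zeta\e\to0$ by \eqref{zetalow}. Thus $\delta\e^0\to0$. All limits below are uniform in $\|f\|=1$. The function $z$ is bounded in $H^1(\Omega\e)$, and
\[
\|z\|_{L^2(\Omega\e)}\le\|v-g\|_{L^2(\Omega\e)}+\|X\|\to0
\]
by \eqref{w}, \eqref{v} and \eqref{layer}. So $\wt z$ is bounded in $\HS$, and $\|\wt z\|\to0$ by \eqref{layer}. Taking $u=z$ in \eqref{res} and using \eqref{interp}, we get $\|z\|_{H^1(\Omega\e)}\to0$.

Now let $\|h\|_1=1$ and let $u$ be the trial function of $h$. It is bounded in $H^1(\Omega\e)$, so \eqref{res} shows that $(\bb\e-\bb)[g,\wt u]\to0$ uniformly in $h$. Moreover $\|h-\wt u\|_1\le C$, and $\|h-\wt u\|\le C(\rho\e+\eps^{1/2})$ by \eqref{w} and \eqref{layer}. By \eqref{interp}, $(\bb\e-\bb)[g,h-\wt u]\to0$ uniformly as well. Hence $\kappa\e\to0$.\qed

\begin{remark}\label{rem:chi}
For openings far below the critical size, the number $\chi\e$ in \eqref{old} can be smaller than $\rho\e$. Under the hypotheses of \cite{Kh}, however, $\rho\e+\beta\e$ may be replaced by $\min\{\rho\e,\chi\e\}$ in Theorems~\ref{th1} and \ref{th3}. To see this, take for $\phi_k^\pm$ the cut-offs of \cite[Subsection 5.1]{Kh}. The proofs of \cite[Lemmas 5.3 and 5.6]{Kh} show that
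\[
\|w\|_{H^1(W\e)}+\|\K g\|_{L^2(W\e)}+\|\nabla g\|_{L^2(\cup_{k,\pm}\{\phi_k^\pm\ne0\})}\le C\chi\e .
\]
Also $\beta\e\le C\chi\e^2$, by \cite[Lemma 7.1]{Kh} and the definition of $\chi\e$. Use these bounds in place of \eqref{w} in Lemmas~\ref{l:res}, \ref{l:energy} and Proposition~\ref{p:exp}, and bound the left side of \eqref{cross} by $C\beta\e^{1/2}$. Each term previously estimated through $\rho\e+\beta\e$ is then $\OO(\chi\e)$. In particular, all terms in the resulting bounds are at most a multiple of \eqref{old}.
\end{remark}

\section{Calculation of the error terms}\label{s6}

In this section $\bb$ is given by \eqref{local}.

\subsection{Passages with a prescribed conductance density}

Suppose that $\mu\le M$, and that there are disjoint measurable sets $Y_k\subset\Gamma_\Omega$, open convex sets $Y_k^*\subset\Gamma$ and a number $m\e\le M$ with the following properties.
\begin{itemize}
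\item[(i)] $Y_k^*$ contains $Y_k$ and the projections of $B_k^\pm$, and $\diam Y_k^*\le M\rho_k$. No point lies in more than $M$ of the sets $Y_k^*$.
\item[(ii)] $Z_k=Y_k^*\times(-\eps-\rho_k,\eps+\rho_k)\subset\Omega$.
\item[(iii)] $\big|\Ck-\int_{Y_k}\mu\,dx'\big|\le m\e\rho_k^{n-1}$.
\item[(iv)] $\mu=0$ almost everywhere outside $Y=\bigcup_kY_k$. If $\Gamma_\Omega$ is a bounded Lipschitz domain in $\R^{n-1}$, this need not hold within distance $M(\eps+\rho\e)$ of $\partial\Gamma_\Omega$.
\end{itemize}
Neither periodicity nor smoothness of $\mu$ is required.

\begin{proposition}\label{p:cells}
Assume {\rm(i)--(iv)} and put $t=\eps+\rho\e$. Then
\[
\beta\e\le C\rho\e,\qquad\kappa\e\le C(m\e+t^{1/2}),\qquad\wh\kappa\e\le C(m\e+t).
\]
If the passages are straight, $T_k=\D_k\times[-\eps,\eps]$, then also
\[
\zeta\e^2\le C\eps,\qquad\tau\e^2\le C\big(\sup_k|T_k|\rho_k^{1-n}+\eps t^2\big).
\]
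The constants depend only on $\Omega$ and $M$.
\end{proposition}

\begin{proof}
The bound for $\beta\e$ follows from (i) and (iii). Let $h\in\HS$. The convex set $Y_k^*\times(\eps,\eps+\rho_k)$ contains $B_k^+$ and has diameter at most $C\rho_k$. By the Poincar\'e inequality, the $L^2$-norm of $h-h_k^+$ on this set is at most $C\rho_k\|\nabla h\|_{L^2(Z_k\setminus\Gamma)}$. For $0\le s\le\eps<s'<\eps+\rho_k$,
\[
|h(x',s)-h_k^+|^2\le2|h(x',s')-h_k^+|^2+2t\int_0^{\eps+\rho_k}|\partial_{x_n}h|^2dx_n .
\]
Average in $s'$, integrate over $Y_k^*$ and sum over $k$. With the same argument below $\Gamma$, this yields
\begin{equation}\label{slice}
\sum_k\|h(\cdot,\pm s)-h_k^\pm\|^2_{L^2(Y_k^*)}\le Ct\|\nabla h\|^2_{L^2(O_t)},\qquad0\le s\le\eps,
\end{equation}
where $h(\cdot,\pm0)=h^\pm$.

Let $\Pi h$ be the function on $Y$ equal to $[h]_k$ on $Y_k$. Let $g=\Res f$, $\|f\|=1$. By \eqref{slice} and \eqref{reg},
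\begin{equation}\label{Pi}
\|\Pi h-[h]\|_{L^2(Y)}\le Ct^{1/2}\|h\|_1,\qquad\|\Pi g-[g]\|_{L^2(Y)}\le Ct .
\end{equation}
By (iii) and \eqref{trace},
\[
|\bb\e[g,h]-(\mu\Pi g,\Pi h)_{L^2(Y)}|\le Cm\e\|h\|_1 .
\]
Since $[g]$ is bounded in $H^1(\Gamma_\Omega)$, its $L^2$-norm over the boundary strip in (iv) is at most $Ct^{1/2}$. These estimates give the bound for $\kappa\e$. With $h=g$ they give the bound for $\wh\kappa\e$.

For straight passages,
\[
\|u\|^2_{L^2(T_k)}\le4\eps\|u(\cdot,\eps)\|^2_{L^2(\D_k)}+8\eps^2\|\nabla u\|^2_{L^2(T_k)},
\]
and $|u(\cdot,\eps)|\le\wt u^{\,*}$ on $\D_k$. Lemma~\ref{l:ext} gives $\zeta\e^2\le C\eps$. Finally, $|\K g-g|\le|[g]_k|+|g-g_k^\pm|$ in $T_k\cap\Omega^\pm$. The bound for $\tau\e$ follows from \eqref{trace} and \eqref{slice}.
\end{proof}

\subsection{Periodically distributed straight passages}

Let $\D$ be a non-empty open subset of the unit ball of $\R^{n-1}$. Let $\ell\to0$ as $\eps\to0$, and
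\[
T_k=(\ell k+d\D)\times[-\eps,\eps],\qquad x_k^\pm=(\ell k,\pm\eps),\qquad\rho_k=\ell/2,\qquad d\le\theta\rho_k .
\]
Let $Y_k=Y_k^*$ be the open cube of side $\ell$ centred at $\ell k$. We keep those $k\in\mathbb Z^{n-1}$ for which $Z_k\subset\Omega$. In case (b) we assume that $\Gamma_\Omega$ is a Lipschitz domain and that $\dist(x,\partial\Gamma_\Omega)\le C\dist(x,\partial\Omega)$ for $x\in\Gamma_\Omega$. This holds, for instance, if $\Omega$ is convex, and it ensures (iv). Put $\mu\e=\Ck\ell^{1-n}$ and recall \eqref{pq}. Constants may now depend on $\D$.

\begin{lemma}\label{l:mu}
For $\ell\le1$, and with any common radius $\rho_k\in[d/\theta,\ell/2]$,
\[
\frac2{|\D|q\e}\le\frac1{\mu\e}\le\frac2{|\D|q\e}+\frac C{p\e}.
\]
\end{lemma}

\begin{proof}
Put $R=2\eps/(d^{n-1}|\D|)$. A test function that is affine in $T_k$ and constant in $B_k^\pm$ gives $\Ck\le1/R$.

Let $a^\pm$ be the mean of $U_k$ over $D_k^\pm$. Then $|a^+-a^-|\le R^{1/2}\|\nabla U_k\|_{L^2(T_k)}$. By the scaled trace and Poincar\'e inequalities, $a^+$ differs by at most $Cd^{1-n/2}\|\nabla U_k\|_{L^2(B_k^+)}$ from the mean of $U_k$ over the upper hemisphere of radius $d$ about $x_k^+$. By radial integration, this mean differs from $1$ by at most $C(\int_d^{\rho_k}r^{1-n}dr)^{1/2}\|\nabla U_k\|_{L^2(B_k^+)}$. Arguing in the same way in $B_k^-$, we find
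\[
1\le R^{1/2}\|\nabla U_k\|_{L^2(T_k)}+C\GG(d)^{1/2}\|\nabla U_k\|_{L^2(B_k^+\cup B_k^-)} .
\]
The Cauchy--Schwarz inequality gives $1/\Ck\le R+C\GG(d)$. It remains to multiply the two bounds for $1/\Ck$ by $\ell^{n-1}$.
\end{proof}

\begin{corollary}\label{cor}
Suppose $\mu\e\to\mu\in[0,\infty)$, and put $\Delta\e=|\mu\e-\mu|$. There are $c,C>0$ such that, for small $\eps$,
\begin{gather*}
c\Delta\e-C(\eps+\ell)\le E\e\le C(\eps+\ell+\Delta\e),\qquad
c\eps^{1/2}\le E\e'\le C(\eps^{1/2}+\ell+\Delta\e),\\
\dist_{\rm H}(\sigma(\Res\e),\sigma(\Res))\le C(\eps+\ell+\Delta\e).
\end{gather*}
If $p=\infty$ and $q<\infty$, the hypothesis holds with $\mu=|\D|q/2$, and $\Delta\e\le C(|q\e-q|+p\e^{-1})$.
\end{corollary}

For $p<\infty$ the value of $\mu$ is calculated in \cite{DV} and \cite[Section 7]{Kh}.

\begin{proof}
Proposition~\ref{p:cells} applies with $m\e=2^{n-1}\Delta\e$, so $\delta\e\le C(\eps+\ell+\Delta\e^2)$. Since $\mu\e$ is bounded, Lemma~\ref{l:mu} gives $\min\{p\e,q\e\}\le C$. There are three cases.
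\begin{itemize}
\item If $q\e\le C$, then $(d/\ell)^{n-1}=q\e\eps\le C\eps$.
\item If $p\e\le C$ and $n\ge3$, then $(d/\ell)^{n-1}=p\e d\le C\ell$.
\item If $p\e\le C$ and $n=2$, then $d/\ell=\ell^{-1}e^{-1/(p\e\ell)}\le C\ell$.
\end{itemize}
Thus $|T_k|\rho_k^{1-n}\le C\eps(\eps+\ell)$ and $\tau\e\le C(\eps+\ell)$. The upper bounds follow from Theorems~\ref{th1} and \ref{th3}.

For $g=\Res f$ we have $\bb\e[g]=\mu\e\|\Pi g\|^2_{L^2(Y)}$. By \eqref{Pi} and the estimate in the boundary strip,
\[
\bb\e[g]-\bb[g]=(\mu\e-\mu)\|[g]\|^2_{L^2(\Gamma_\Omega)}+\OO(\eps+\ell)\|f\|^2 .
\]
As $\dom\A$ is dense in $\HS$, we can fix $f$ with $[g]\ne0$. Then \eqref{main1} gives the lower bound for $E\e$.

Next fix $g\in C_c^\infty(\Omega)$ that is independent of $x_n$ near $\Gamma$ and equals $1$ near some point of $\Gamma_\Omega$. It belongs to $\dom\A$. The wall fills at least the fraction $1-\theta^{n-1}$ of each cell of the layer, so $\omega\e\ge c\eps^{1/2}$. Now \eqref{main2} gives the lower bound for $E\e'$. The last assertion follows from Lemma~\ref{l:mu}.
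\end{proof}

\section{Optimality of the rate}\label{s7}

We show that rearranging the passages, with their shape and number unchanged, can move an eigenvalue by an amount of order $\ell$. So no coefficient $\mu$ calculated from the shape and the mean density of the passages can give an error $o(\ell)$ in general.

\begin{theorem}\label{th5}
Let $n\ge2$, $\Omega=(0,1)^{n-1}\times(-1,1)$ and $\mu\equiv1$. Along a sequence $\ell\to0$, with $\eps=e^{-1/\ell}$, there are two periodic sieves with the following properties. Each has $\ell^{1-n}$ copies of the same straight passage, and $p\e\le C$. Each satisfies $E\e'\le C\ell$. Their second eigenvalues differ by at least $\ell$, and for at least one of them
\begin{equation}\label{low}
E\e'\ge E\e\ge c\ell,\qquad\dist_{\rm H}(\sigma(\Res\e),\sigma(\Res))\ge c\ell .
\end{equation}
\end{theorem}

\begin{proof}
\emph{The two sieves.} Let $N$ be a large integer, to be fixed below. Put $L=N\ell$, and let $\ell\to0$ so that $1/L$ is an even integer. Take for $\D$ the unit ball, and let $\rho_k=\ell/4$, $\theta=1/2$.

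The number $\mu\e=\Ck\ell^{1-n}$ depends continuously on $d\in(0,\ell/8]$. Indeed, the sets $G_k$ for nearby values of $d$ are related by bi-Lipschitz maps that fix $S_k^\pm$ and have constants close to $1$. By Lemma~\ref{l:mu}, $\mu\e\to0$ as $d\to0$, while $\mu\e>1$ for $d=\ell/8$ and small $\ell$. Choose $d$ with $\mu\e=1$. The same lemma gives $\min\{p\e,q\e\}\le C$. Since $\eps=e^{-1/\ell}$, a bound on $q\e$ implies one on $p\e$. Hence $p\e\le C$.

In the first sieve the passages stand at the centres of the cubes of side $\ell$ that tile $\Gamma_\Omega$. To obtain the second, move each passage with $x_1=2jL+s$, where $j\in\mathbb Z$ and $0<s<2L$, to $x_1=2jL+s/2$. The half-balls remain disjoint.

Both sieves satisfy (i)--(iv) with $\mu\equiv1$, $m\e=0$ and the original cubes as $Y_k$. For the first take $Y_k^*=Y_k$. For the second, let $Y_k^*$ be the box obtained by extending $Y_k$ to $2jL<x_1<2(j+1)L$. Proposition~\ref{p:cells} and Theorem~\ref{th1} give $E\e'\le C_N\ell$.

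\emph{Comparison with two limiting operators.} The second sieve also satisfies (i)--(iv) with $m\e=0$ for the coefficient
\[
\mu_L(x')=1+\sgn\sin(\pi x_1/L).
\]
Here $Y_k=Y_k^*$ are boxes of size $\frac\ell2\times\ell\times\dots\times\ell$, and $M$ does not depend on $N$. Let $\lambda^{\rm I}$, $\lambda^{\rm II}$ be the second eigenvalues for the two sieves. Let $\lambda(1)$, $\lambda(\mu_L)$ be those of $\A$ with the coefficients $1$, $\mu_L$. The latter two are bounded uniformly, so Theorem~\ref{th3} gives, for small $\ell$,
\begin{equation}\label{two}
|\lambda^{\rm I}-\lambda(1)|+|\lambda^{\rm II}-\lambda(\mu_L)|\le C_0\ell,
\end{equation}
with $C_0$ independent of $N$.

\emph{The limiting eigenvalues.} Separation of variables gives $\lambda(1)=\xi^2$, where $\xi\in(0,\pi/2)$ solves $\xi\tan\xi=2$. The eigenfunction is $u_0=\sgn(x_n)\cos(\xi(1-|x_n|))$. For $a>0$ consider
\[
u=u_0-aL\sgn(x_n)\sin(\pi x_1/L)\,e^{-|x_n|/L}.
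\]
This function is odd in $x_n$, hence orthogonal to the constants. Its two terms are orthogonal in $L^2$, and so are their gradients. The mean of $|\sin|$ is $2/\pi$. Therefore $\|u\|\ge\|u_0\|$ and
\[
\|\nabla u\|^2_{L^2(\Omega\setminus\Gamma)}+\int_{\Gamma_\Omega}\mu_L|[u]|^2dx'\le\xi^2\|u_0\|^2-\frac{16}\pi aL\cos\xi+Ca^2L .
\]
For a small fixed $a$ we get $\lambda(\mu_L)\le\lambda(1)-c_0N\ell$, with $c_0>0$ independent of $N$. Fix $N$ so that $c_0N\ge C_0+1$. Then \eqref{two} gives $\lambda^{\rm I}-\lambda^{\rm II}\ge\ell$.

\emph{Conclusion.} For one of the sieves the second eigenvalue is at distance at least $\ell/2$ from $\xi^2$. By Theorem~\ref{th3} it converges to $\xi^2$, which is an isolated point of $\sigma(\A)$. This proves the second inequality in \eqref{low}. By Lemma~\ref{l:abs} and \eqref{blocks}, $c\ell\le\|PXP\|+C\eps\le E\e+C\eps$. Since $\eps=o(\ell)$, the first inequality follows.
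\end{proof}

\begin{remark}
Repeated reflection in the lateral faces of $\Omega$ turns these examples into periodic sieves in $\R^{n-1}\times(-1,1)$, which satisfy the hypotheses of \cite{Kh}. The bound $E\e\ge c\ell$ persists. Indeed, extend $f$, $u\e$ and $g$ by reflection, and multiply them by $\psi_r=\psi(x'/r)$ with a real $0\ne\psi\in C_c^\infty(\R^{n-1})$. For fixed $\eps$, the products solve the two problems with right side $\psi_rf$, up to functionals on $H^1$ of norm $\OO(r^{-1})\|\psi_rf\|$. Letting $r\to\infty$ shows that $E\e$ in the layer is at least $E\e$ in the box.
\end{remark}

\end{document}
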